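\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\exc}{exc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AsymptoticTheorem}{Asymptotic Theorem}
\newtheorem*{ComparisonTheorem}{Comparison Theorem}

\begin{document}
\title[Asymptotic magnitude of curves and networks]
{On the asymptotic magnitude of curves and networks in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leinster and Willerton showed that the magnitude of a finite set, a line segment or a circle is asymptotically half its length plus its Euler characteristic. Here we determine all the compact Euclidean sets, of finite length and with finitely many components, for which this is so. They are the disjoint unions of points, arcs and simple closed curves whose unit tangent has $L^2$ modulus of continuity $o(\sqrt h)$. The rate of convergence measures the regularity of the set, and detects finite M\"obius energy and finite bending energy. The proofs use random hyperplanes.
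\end{abstract}

\maketitle

\section*{Introduction}

Magnitude is a numerical invariant of metric spaces, introduced by Leinster~\cite{Leinster}, which can be thought of as counting the points that are distinguishable at unit scale. Write $|X|$ for the magnitude of a compact set $X\subset\R^n$ and $tX$ for its dilation by a factor $t$. Leinster and Willerton~\cite{LW} proved that if $X$ is a finite set, a line segment or a round circle, then
\[
 |tX|=\tfrac12\,t\ell+\chi(X)+q(tX),\qquad q(tX)\to0\quad\text{as }t\to\infty, \tag{$*$}
\]
where $\ell$ is the length and $\chi$ is the Euler characteristic. For the circle they found $q(tX)\sim-\pi^2/(2t\ell)$. Length and Euler characteristic obey the inclusion-exclusion principle. On the evidence of these sets and the Cantor set, they conjectured that magnitude agrees asymptotically with a particular valuation on some much larger class of sets.

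Later work on this question has mostly concerned smooth sets. Willerton~\cite{Willerton} treated homogeneous manifolds. Barcel\'o and Carbery~\cite{BC} found that the conjectured valuation is wrong for the five-dimensional ball. Gimperlein and Goffeng~\cite{GG} gave a complete asymptotic expansion for smooth domains of odd dimension. Gimperlein, Goffeng and Louca~\cite{GGL} extended this to smooth compact submanifolds, with or without boundary, in every dimension, and deduced an asymptotic inclusion-exclusion principle for smooth domains. Their theorem covers smooth arcs and smooth closed curves, and is the closest earlier result to ours. It rests on pseudodifferential calculus, and it does not say what happens at a corner or a branch point, or how much smoothness is needed.

In this paper we give a necessary and sufficient condition for $(*)$. No smoothness is assumed, and the ambient dimension is arbitrary.

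\subsection*{Asymptotic theorems}
By a \emph{network} we mean a non-empty compact set $X\subset\R^n$ with finitely many components and finite length $\ell=\ell(X)$, length being one-dimensional Hausdorff measure. Its Euler characteristic is $\chi(X)=b_0-b_1$, where $b_0$ is the number of components and $b_1$ is the rank of the first \v Cech cohomology group. When $b_1$ is finite we \emph{define} $q(tX)$ by the equation in $(*)$.

A network is \emph{simple} if each component is a point, an arc or a simple closed curve. In that case, parametrize the arcs and closed curves by arc-length, let $\tau$ be the unit tangent, which exists almost everywhere, and put
\[
 \omega(h):=\int\|\tau(s+h)-\tau(s)\|^2\dd s .
\]
The integral is taken over all components, and over those $s$ for which $s+h$ is also a parameter value.

\begin{AsymptoticTheorem}
Let $X\subset\R^n$ be a network with $b_1$ finite. Then $q(tX)\to0$ as $t\to\infty$ if and only if $X$ is simple and $\omega(h)=o(h)$ as $h\to0$. More generally, the two conditions in each row of Table~\ref{table} are equivalent. When the curvature $\kappa=\|\tau'\|$ is square integrable,
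\[
 |tX|=\frac{t\ell}2+\chi(X)-\frac1{8t}\int\kappa^2\dd s+o(t^{-1}).
\]
\end{AsymptoticTheorem}

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|}
\hline
behaviour of the magnitude & $X$ is simple and\\ \hline
$q(tX)\to0$ & $\omega(h)=o(h)$\\
$\int_1^\infty|q(tX)|\,t^{-1}\dd t<\infty$ & $\int_0^1\omega(h)h^{-2}\dd h<\infty$\\
$q(tX)=O(t^{-\alpha})$, for a given $0<\alpha<1$ & $\omega(h)=O(h^{1+\alpha})$\\
$q(tX)=O(t^{-1})$ & $\tau$ has a weak derivative in $L^2$\\
$q(tX)=o(t^{-1})$ & each component is a point or a segment\\ \hline
\end{tabular}
\end{center}
\caption{The error term in $(*)$ and the regularity of $X$.}
\label{table}
\end{table}

Thus $(*)$ holds for every $C^{1,\beta}$ curve with $\beta>1/2$. It fails for some $C^{1,1/2}$ curves, and it fails whenever there is a corner or a branch point. For a closed curve, the second row is the condition of finite M\"obius energy, which in the plane characterizes Weil--Petersson curves~\cite{Blatt,Bishop}.

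The main difficulty is necessity. Magnitude is a supremum over \emph{signed} measures, so it is conceivable that some irregularities raise it while others lower it, with no net effect. This is ruled out by a quantitative form of the following result.

\begin{ComparisonTheorem}
Let $X\subset\R^n$ be a connected network. Then
\[
 \int_0^T|tX|\dd t\le\int_0^T\Bigl(1+\frac{t\ell}2\Bigr)\dd t\qquad\text{for all }T>0,
\]
and if $n\le4$ then $|X|\le1+\ell/2$. In either inequality, equality holds only for a point or a line segment.
\end{ComparisonTheorem}

The number $1+\ell/2$ is the magnitude of a segment~\cite{LW}, and of any compact tree of length $\ell$ with its intrinsic metric~\cite{Bouafia}. We expect that $|X|\le1+\ell/2$ for $n\ge5$ too, but have not proved it. The integrated inequality is all that the Asymptotic Theorem needs.

\subsection*{What is in this paper}
In the first section, $\R^n$ is cut into cells by random hyperplanes, and magnitude is bounded above by assigning numbers to the cells. That random hyperplanes produce the kernel $e^{-\|x-y\|}$ is classical; see Switzer~\cite{Switzer}. The related embedding of Euclidean space in $L_1$ was used by Meckes~\cite{MeckesConvex} to bound the magnitude of convex bodies.

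In the second section we choose the numbers for a network, and obtain the Comparison Theorem as part of Theorem~\ref{thm:comparison}.

In the third section we prove a converse estimate for curves. The first three rows of the table follow (Theorems~\ref{thm:main} and~\ref{thm:rates}).

In the fourth section we find the term of order $1/t$, which gives the last two rows (Theorem~\ref{thm:elastic}). It also shows that, among closed curves of a given length, the circle has the smallest asymptotic error.

\section{Magnitude and random hyperplanes}

In this section we recall the variational description of magnitude and translate it into a statement about random cells. We assume, as we may, that $n\ge2$. The notation $A\lesssim B$ means that $A$ is at most a constant multiple of $B$. Such constants, and the positive constant $c$, may depend on the set $X$ and may change from line to line.

\subsection{The magnitude of a compact set}
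A finite set $Y\subset\R^n$ has unique weights $w_y$ with $\sum_ye^{-\|x-y\|}w_y=1$ for all $x\in Y$, and its magnitude is $\sum_yw_y$. The magnitude of a compact set is the supremum of the magnitudes of its finite subsets. For a finite signed Borel measure $\nu$ put
\[
 \En_t(\nu):=\iint e^{-t\|x-y\|}\dd\nu(x)\dd\nu(y).
\]
Meckes~\cite[Theorem~2.4]{Meckes} showed that $|tX|$ is the supremum of $\nu(X)^2/\En_t(\nu)$ over non-zero such measures on $X$. Optimizing over multiples of $\nu$, this becomes
\begin{equation}\label{eq:var}
 |tX|=\sup_\nu\bigl(2\nu(X)-\En_t(\nu)\bigr).
\end{equation}

\subsection{Random hyperplanes}
Let $\Lambda$ be the motion-invariant measure on the affine hyperplanes of $\R^n$, normalized so that those separating $x$ from $y$ have measure $\|x-y\|$. Write $H^+$ and $H^-$ for the two open sides of a hyperplane $H$, and say that $H$ \emph{splits} a set which meets both of them.

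Let $\eta$ be a Poisson process of hyperplanes with intensity $t\Lambda$. Its \emph{cells} are the components of the complement of its hyperplanes. Almost surely the hyperplanes are in general position and the cells are bounded convex polytopes~\cite[Chapter~10]{SW}. A given point $x$ almost surely lies in a cell, denoted $C(x)$. The probability that $C(x)=C(y)$ is $e^{-t\|x-y\|}$, so
\begin{equation}\label{eq:energy}
 \En_t(\nu)=\E\sum_C\nu(C)^2 .
\end{equation}
Here and below $\sum_C$ is a sum over the cells of $\eta$. Let $N_t(A)$ be the expected number of cells meeting a compact set $A$.

We use two standard facts about Poisson processes~\cite[Chapters~4 and~19]{LP}. The first is the \emph{Mecke formula}: for non-negative or integrable $\Phi$,
\[
 \E\sum_{H\in\eta}\Phi(H,\eta\setminus\{H\})=t\int\E\,\Phi(H,\eta)\dd\Lambda(H).
\]
The second is that the derivative of an expectation in $t$ is the integrated effect of adding one hyperplane. We need it only in the following case: for a finite set $Z$,
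\begin{equation}\label{eq:russo}
 \frac{\mathrm d}{\mathrm dt}N_t(Z)=\int\E\,\#\{C: H\text{ splits }Z\cap C\}\dd\Lambda(H).
\end{equation}

\begin{lemma}\label{lem:small}
The probability that the closure of some cell meets both the ball of radius $r/4$ and the sphere of radius $r$ about a given point is $\lesssim e^{-ctr}$, with constants depending only on $n$. Hence, for compact $X$ and fixed $\delta>0$, with probability $1-O(e^{-ct})$ every cell meeting $X$ has diameter at most $\delta$.
\end{lemma}
\begin{proof}
Cover the sphere by a bounded number of balls of radius $r/4$ centred on it. The hyperplanes strictly separating one of these from the central ball have measure $cr$, so the probability that $\eta$ contains none of them is $e^{-ctr}$. For the second assertion, cover $X$ by finitely many balls of radius $\delta/8$ and take $r=\delta/2$.
\end{proof}

\subsection{Labelling the cells}
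A \emph{labelling} is a measurable assignment of a real number $v(C)=v(C,\eta)$ to each cell $C$ of each configuration $\eta$.

\begin{lemma}\label{lem:label}
If $X$ is compact and $\E\,v(C(x))=1$ for every $x\in X$, then
\[|tX|\le\E\sum_Cv(C)^2.\]
\end{lemma}
\begin{proof}
We may suppose that the right-hand side is finite. For a signed measure $\nu$ on $X$, Fubini's theorem gives $\nu(X)=\E\sum_Cv(C)\nu(C)$. So by \eqref{eq:energy},
\[
 2\nu(X)-\En_t(\nu)=\E\sum_C\bigl(2v(C)\nu(C)-\nu(C)^2\bigr)\le\E\sum_Cv(C)^2 .
\]
Now apply \eqref{eq:var}.
\end{proof}

Giving the label $1$ to the cells which meet $X$, and $0$ to the others, shows that $|tX|\le N_t(X)$. For a segment this bound is $1+t\ell$, in which the length term is twice too large. We next correct this labelling.

\section{The magnitude of a network}

Throughout this section $X$ is a network. We bound its magnitude in terms of a random graph, and then compare the graph with the topology and the length of $X$.

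\subsection{The graph of cells}
Each component of $X$ is the image of a Lipschitz path, and so is arcwise connected; see~\cite[Theorem~4.4]{AO}. Crofton's formula therefore applies: for Borel sets $A\subset X$,
\[
 \int\#(A\cap H)\dd\Lambda(H)=\ell(A).
\]
Call $H$ \emph{transverse} to $X$ if $X\cap H$ is finite and each of its points is a limit of points of $X$ from both sides of $H$. A Lipschitz function on an interval takes almost every value only at interior points where it has a non-zero derivative. Applying this to the projections of the paths, we see that almost every hyperplane is transverse. Also, almost every hyperplane misses a given finite set. So almost surely all the hyperplanes of $\eta$ are transverse, and no point of $X$ lies on two of them. We ignore the exceptional null sets from now on, including when extra hyperplanes are added to $\eta$.

A \emph{wall} is a non-empty set $H\cap C$, where $H\in\eta$ and $C$ is a cell of $\eta\setminus\{H\}$. It lies between two cells of $\eta$, and if it meets $X$ then so do both of those cells. Thus there is a finite graph $\Gamma$ whose vertices are the cells meeting $X$ and whose edges are the walls meeting $X$.

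If $H,H'\in\eta$ intersect inside a cell $C$ of $\eta\setminus\{H,H'\}$, then four walls surround the \emph{ridge} $H\cap H'\cap C$. When all four meet $X$, they form a cycle in $\Gamma$ which we call a \emph{square}. Write $V$, $W$ and $S$ for the numbers of vertices, edges and squares.

For an open convex set $C$, let $I(H,C)$ be $1$ if $X\cap H\cap C$ is non-empty, and $0$ otherwise. When $X\cap H\cap H'$ is empty, the quantity
\[
 J(H,H',C):=I(H,C\cap H'^+)+I(H,C\cap H'^-)-I(H,C)
\]
is $1$ if $H'$ splits $X\cap H\cap C$, and $0$ otherwise. Define
\[
 L(t):=\int N_t(X\cap H)\dd\Lambda(H)\le\ell .
\]
The Mecke formula, applied once and twice respectively, gives
\begin{align}
 \E W&=t\int\E\sum_CI(H,C)\dd\Lambda(H)=tL(t),\label{eq:W}\\
 2\,\E S&=t^2\iint\E\sum_CJ(H,H',C)J(H',H,C)\dd\Lambda(H)\dd\Lambda(H').\label{eq:S}
\end{align}
For $Z\subset X$ the derivative in \eqref{eq:russo} is $\lesssim\#Z$. So $L$ is Lipschitz and may be differentiated under the integral sign. Dropping the second factor in \eqref{eq:S}, we obtain
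\begin{equation}\label{eq:SL}
 2\,\E S\le t^2L'(t).
\end{equation}

\subsection{An upper bound}
The correction to our labelling is a compensated sum over the walls of a cell. It is an instance of the Kabanov--Skorokhod integral, and the calculation of its second moment is modelled on the usual one for that integral.

\begin{prop}\label{prop:bound}
For every real $\beta$,
\[
 |tX|\le\E\bigl[V-2\beta(1-\beta)W+2\beta^2S\bigr].
\]
\end{prop}
\begin{proof}
For a cell $C$ and $H\in\eta$, let $C_H$ be the cell of $\eta\setminus\{H\}$ containing $C$. Put
\[
 u(C):=\sum_{H\in\eta}I(H,C_H)-t\int I(H,C)\dd\Lambda(H).
\]
The sum counts the walls of $C$ which meet $X$, so $u(C)=0$ unless $C$ meets $X$. Fix a ball containing $X$. All sums below are bounded by polynomials in the number of hyperplanes of $\eta$ meeting this ball, and all integrands vanish on hyperplanes which miss it. So everything is integrable.

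For a labelling $F$ and a hyperplane $H$ which splits $C$, write
\[
 \nabla_HF(C):=F(C\cap H^+,\eta\cup\{H\})+F(C\cap H^-,\eta\cup\{H\})-F(C,\eta).
\]
Grouping together the two cells on either side of each wall, and using the Mecke formula, gives
\begin{equation}\label{eq:parts}
 \E\sum_CF(C)u(C)=t\int\E\sum_CI(H,C)\,\nabla_HF(C)\dd\Lambda(H).
\end{equation}
We apply this three times.

First, let $F(C)$ be the indicator that $C$ contains a given point $x$. Then $\nabla_HF=0$ for almost all $H$, so $\E\,u(C(x))=0$.

Second, let $F=1$. Then $\nabla_HF=1$, so $\E\sum_Cu(C)=\E W$ by \eqref{eq:W}.

Third, let $F=u$. If $I(H,C)=1$ then the new wall $H\cap C$ contributes $1$ to each half of $C$, so
\[
 \nabla_Hu(C)=2+\sum_{H'\in\eta}J(H',H,C_{H'})-t\int J(H',H,C)\dd\Lambda(H').
\]
The term $2$ contributes $2\,\E W$ to \eqref{eq:parts}. By the Mecke formula in $H'$, the sum contributes
\[
 t^2\iint\E\sum_C\bigl(I(H,C\cap H'^+)+I(H,C\cap H'^-)\bigr)J(H',H,C)\dd\Lambda(H)\dd\Lambda(H').
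\]
The last term contributes the same expression with $-I(H,C)$ in place of the bracket. By \eqref{eq:S}, therefore, $\E\sum_Cu(C)^2=2\,\E W+2\,\E S$.

Now let $v(C)=1-\beta u(C)$ if $C$ meets $X$, and $v(C)=0$ otherwise. The first calculation shows that Lemma~\ref{lem:label} applies. The other two give
\[
 \E\sum_Cv(C)^2=\E V-2\beta\,\E W+\beta^2(2\,\E W+2\,\E S).\qedhere
\]
\end{proof}

Take $\beta=1/2$ and use \eqref{eq:W} and \eqref{eq:SL}. The result is
\begin{equation}\label{eq:key}
 |tX|\le\E[V-W]+\frac{tL(t)}2+\frac{t^2L'(t)}4
 =\E[V-W]+\frac14\frac{\mathrm d}{\mathrm dt}\bigl(t^2L(t)\bigr).
\end{equation}
Because the last term is an exact derivative, we can integrate it without estimating $L'$.

\subsection{The Euler characteristic}
Let $\rho$ be the dimension of the subspace spanned by the squares in the rational cycle space of $\Gamma$. Recall that the first \v Cech cohomology group of $X$ is the group of continuous maps $X\to\R/\Z$, modulo those which lift to continuous maps $X\to\R$.

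\begin{lemma}\label{lem:euler}
Almost surely $V-W+\rho\le b_0$. For each integer $0\le k\le b_1$,
\[
 \E[V-W+\rho]\le b_0-k+O(e^{-ct}),
\]
where the constants may depend on $k$.
\end{lemma}
\begin{proof}
The compact sets $X_C:=X\cap\overline C$, for $C$ a vertex of $\Gamma$, cover $X$. Two of them meet exactly when the vertices are adjacent. So $\Gamma$ has at most $b_0$ components, and its cycle space has dimension at most $W-V+b_0$. This proves the first assertion.

Choose continuous maps $\varphi_1,\dots,\varphi_k\colon X\to\R/\Z$ of which no non-trivial integer combination lifts. There is $\delta>0$ such that, on any subset of diameter at most $\delta$, each $\varphi_j$ has a continuous lift with oscillation less than $1/4$. Suppose that all cells meeting $X$ have diameter at most $\delta$, and choose such lifts $\varphi_{j,C}$ on the sets $X_C$.

For adjacent $C$ and $C'$, the difference $\varphi_{j,C'}-\varphi_{j,C}$ on $X_C\cap X_{C'}$ is integer-valued and has oscillation less than $1/2$. So it is a constant integer $a_j(C,C')$. Summing $a_j$ along cycles defines a linear functional on the cycle space. Its value on a square is an integer bounded in absolute value by a sum of four oscillations, and so is zero.

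These $k$ functionals are linearly independent. Otherwise some non-trivial integer combination $\sum m_ja_j$ would vanish on all cycles, and so would have the form $p(C')-p(C)$ for an integer-valued function $p$. The functions $\sum m_j\varphi_{j,C}-p(C)$ would then fit together to give a lift of $\sum m_j\varphi_j$.

Hence $k+\rho\le W-V+b_0$ when the cells are small. By Lemma~\ref{lem:small} this happens with probability $1-O(e^{-ct})$.
\end{proof}

The next lemma is needed only for the inequalities at a single scale. It uses the familiar device of sorting the faces of an arrangement by their lowest vertices.

\begin{lemma}\label{lem:rank}
Almost surely $S\le n\rho/2$.
\end{lemma}
\begin{proof}
Choose a linear height function taking distinct values at the vertices of the arrangement $\eta$. Call the lowest point $z$ of the closure of a square's ridge the \emph{foot} of the square. Exactly $n$ hyperplanes pass through $z$. Take affine coordinates centred at $z$ in which these are $H_i=\{y_i=0\}$ and the height is $\sum y_i$ plus a constant.

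Near $z$, a ridge in $H_i\cap H_j$ with lowest point $z$ is given by $y_i=y_j=0$ with all other coordinates positive. So a square is determined by its foot and its two hyperplanes. Moreover, one of its walls is given near $z$ by $y_j=0$ with all other coordinates positive, and $z$ is the lowest point of the closure of this wall.

For each $z$, select a hyperplane through $z$ which is involved in the largest number of squares with foot $z$. Retain those squares and discard the others with foot $z$. At least $2S/n$ squares are retained, and we claim that they are linearly independent.

Given a non-trivial relation among them, take a square occurring in it whose foot $z$ is highest. Let $H_i$ be the selected hyperplane at $z$, let $H_j$ be the square's other hyperplane, and consider the wall in $H_j$ described above. Any square containing this wall has its foot at least as high as $z$. If that square occurs in the relation, then its foot is $z$ and its hyperplanes are $H_i$ and $H_j$. So the wall occurs in only one term of the relation, which is impossible.
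\end{proof}

\subsection{Comparison with a line segment}
The \emph{excess} $\exc(A)$ of an arc $A\subset X$ is its length minus the distance between its ends. Say that arcs are \emph{non-overlapping} if any two of them meet in a finite set, and define
\[
 \sigma(h):=\sup\sum_i\exc(A_i),
\]
the supremum being over finite families of non-overlapping arcs in $X$, each of length at most $h$. For a curve, this is the most length that can be lost by passing to an inscribed polygon of mesh $h$. The function $\sigma$ is non-decreasing and at most $\ell$.

For an arc $A$, let $m_A(H)$ be $\#(A\cap H)$, reduced by one if $H$ separates the ends of $A$. By Crofton's formula, $\int m_A\dd\Lambda=\exc(A)$. A hyperplane transverse to $A$ which meets it just once separates its ends. So for almost all $H$,
\begin{equation}\label{eq:m}
 \begin{cases}
 m_A(H)=0&\text{if }\#(A\cap H)\le1,\\
 \tfrac12\#(A\cap H)\le m_A(H)\le2\bigl(\#(A\cap H)-1\bigr)&\text{otherwise.}
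 \end{cases}
\end{equation}

\begin{lemma}\label{lem:loss}
We have $L(t)\le\ell-\sigma(1/t)/6$.
\end{lemma}
\begin{proof}
Take non-overlapping arcs $A_i$ of length at most $1/t$. With probability at least $e^{-1}$, no hyperplane of $\eta$ meets $A_i$, in which case $A_i$ lies in a single cell. The function $N_t$ is subadditive and bounded by cardinality. So by \eqref{eq:m}, for almost all $H$,
\[
 \#(X\cap H)-N_t(X\cap H)\ge\sum_i\bigl(\#(A_i\cap H)-N_t(A_i\cap H)\bigr)
 \ge\frac1{2e}\sum_im_{A_i}(H).
\]
Integrate over $H$ and use $2e<6$.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $X\subset\R^n$ be a network.
\begin{enumerate}
\item If $X$ is connected then, for all $T,t>0$,
\begin{align*}
 \int_0^T|tX|\dd t&\le T+\frac{\ell T^2}4-\frac{T^2\sigma(1/T)}{24}&&\text{for all }n,\\
 |tX|&\le1+\frac{t\ell}2-\frac{t\sigma(1/t)}{12}&&\text{for }n\le4,\\
 |tX|&\le1+\Bigl(1-\frac2{\sqrt n}+\frac2n\Bigr)t\ell&&\text{for }n\ge5.
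\end{align*}
\item If $b_1$ is finite then, for all $n$,
\begin{equation}\label{eq:average}
 \int_0^Tq(tX)\dd t\le-\frac{T^2\sigma(1/T)}{24}+O(1).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Integrating \eqref{eq:key} gives
\[
 \int_0^T|tX|\dd t\le\int_0^T\E[V-W]\dd t+\frac{T^2L(T)}4 .
\]
Both integral inequalities now follow from Lemmas~\ref{lem:euler} and~\ref{lem:loss}.

If $X$ is connected and $n\beta^2\le1$, then $V+2\beta^2S\le V+\rho\le1+W$ by Lemmas~\ref{lem:rank} and~\ref{lem:euler}. So Proposition~\ref{prop:bound} gives $|tX|\le1+(1-2\beta+2\beta^2)\,tL(t)$. Take $\beta=\min(1/2,n^{-1/2})$ and use Lemma~\ref{lem:loss}.
\end{proof}

If $\sigma(h)=0$ for some $h>0$ then every arc in $X$ is straight. A connected $X$ is then convex and of finite length, so it is a point or a segment. This proves the Comparison Theorem.

If $b_1$ is infinite then $k$ is arbitrary in Lemma~\ref{lem:euler}, and the same proof shows that the mean of $|tX|-t\ell/2$ over $[0,T]$ tends to $-\infty$. So $|tX|-t\ell/2$ can have a finite limit only when $b_1$ is finite.

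\section{The magnitude of a curve}

By \eqref{eq:average}, the formula $(*)$ forces $\sigma(h)=o(h)$. In this section we interpret that condition geometrically and show that it is also sufficient.

\subsection{Chords and tangents}
A \emph{triod} is a union of three arcs which share one endpoint and are otherwise disjoint. The topological part of the next proof is classical, but is short enough to include.

\begin{lemma}\label{lem:simple}
A network with $\sigma(h)=o(h)$ is simple.
\end{lemma}
\begin{proof}
Suppose that $X$ contains a triod with centre $p$. For small $r$, take points $p_1,p_2,p_3$ at arc-length $r$ from $p$ along the three arms. Since
\[
 \sum_{i<j}\|p_i-p_j\|^2\le3\sum_i\|p_i-p\|^2\le9r^2,
\]
two of them are at most $\sqrt3\,r$ apart. Thus $\sigma(2r)\ge(2-\sqrt3)r$, a contradiction.

Let $Y$ be a component with more than one point. If $Y$ contains a simple closed curve then it equals that curve, since joining another point to the curve would produce a triod. Suppose it contains none. An arc from a point of $Y$ to a given arc $A\subset Y$, stopped on first reaching $A$, must arrive at an end of $A$. Applying this to a dense sequence of points gives an increasing sequence of arcs with dense union.

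This union is parametrized injectively by arc-length on a bounded interval. The parametrization extends to a continuous map from the closed interval onto $Y$. The extension is injective, as otherwise $Y$ would contain a simple closed curve. So $Y$ is an arc.
\end{proof}

Now let $X$ be simple, with arc-length parametrization $\gamma$ and tangent $\tau=\gamma'$. We identify a short parameter interval $A$ with its image. If $A$ has length $\lambda$ and $\tau_A$ is the mean of $\tau$ over $A$, then $\|\tau_A\|=1-\exc(A)/\lambda$. Therefore
\begin{equation}\label{eq:osc}
 \int_A\|\tau-\tau_A\|^2\dd s
 =\frac1\lambda\iint_{\substack{a,b\in A\\ a<b}}\|\tau(b)-\tau(a)\|^2\dd a\dd b
 =(1+\|\tau_A\|)\exc(A).
\end{equation}

For small $h$, the \emph{standard cover at scale $h$} consists of the intervals $[ih,(i+2)h]$, $i=0,1,\dots$, starting in the parameter domain of each component. On a closed curve we go round once and read the intervals cyclically. On an arc we truncate them at the end, and omit any of length less than $h$. Every interval of length at most $h$ lies in a member of the cover, and the cover can be divided into four non-overlapping families.

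The next lemma is of the same kind as the comparisons between inscribed polygons and Sobolev regularity in~\cite{Bishop}.

\begin{lemma}\label{lem:moduli}
For a simple network and all small $h$,
\[
 \omega(h)\le16\,\sigma(2h),\qquad
 \sigma(h)\le\frac4h\int_0^{2h}\omega(r)\dd r,\qquad
 \int\exc[s,s+h]\dd s\le2h\,\sigma(h).
\]
\end{lemma}
\begin{proof}
Let $(A_i)$ be the standard cover at scale $h$. The part of $\omega(h)$ coming from $s\in[ih,(i+1)h]$ is at most $2\int_{A_i}\|\tau-\tau_{A_i}\|^2\le4\exc(A_i)$. Summing gives the first inequality.

By the triangle inequality, the excess of an interval is at least the total excess of any non-overlapping subintervals. So $\sigma(h)\le\sum_i\exc(A_i)$, and the second inequality follows from the double integral in \eqref{eq:osc}.

For each $s\in[0,h)$, the intervals $[s+ih,s+(i+1)h]$ form at most two non-overlapping families. Integrating over $s$ gives the third inequality.
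\end{proof}

In particular, $\omega$ may be replaced by $\sigma$ in each of the first three rows of Table~\ref{table}.

\subsection{Estimating the error}
Suppose that $\sigma(h)=o(h)$, so that $X$ is simple. Let $\bar d$ be the arc-length distance on $X$, taken to be infinite between different components. We can fix a small $h_0>0$ such that
\begin{equation}\label{eq:chordarc}
 \|x-y\|\ge\tfrac12\,\bar d(x,y)\quad\text{whenever }\bar d(x,y)\le h_0 .
\end{equation}
By compactness, $\|x-y\|$ is bounded away from zero on the remaining pairs.

Let $\mu$ be $t/2$ times length measure on $X$, plus a mass $1/2$ at each end of each arc and a mass $1$ at each isolated point. For a segment this is Willerton's weight measure~\cite{Willerton}. Its total mass is $t\ell/2+\chi(X)$. Direct integration gives
\[
 \int e^{-t\bar d(x,y)}\dd\mu(y)=1-z(x),
\]
where $z=e^{-t\lambda/2}$ on a closed component of length $\lambda$, and $z=0$ elsewhere. Put
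\[
 k(x,y):=e^{-t\|x-y\|}-e^{-t\bar d(x,y)},\qquad
 g(x):=\int k(x,y)\dd\mu(y),\qquad G(t):=\int g\dd\mu .
\]
Writing the measure in \eqref{eq:var} as $\mu+\nu$ and expanding, we find
\begin{equation}\label{eq:exact}
 q(tX)=-G(t)+\int z\dd\mu+\sup_\nu\Bigl(2\int(z-g)\dd\nu-\En_t(\nu)\Bigr).
\end{equation}
If $x$ and $y$ are the ends of an interval $A$ of length $h\le h_0$, then by \eqref{eq:chordarc},
\begin{equation}\label{eq:k}
 0\le k(x,y)=e^{-th}\bigl(e^{t\exc(A)}-1\bigr)\le t\exc(A)\,e^{-th/2}.
\end{equation}

\begin{prop}\label{prop:converse}
If $X$ is a network with $\sigma(h)=o(h)$ then, for $t\ge1$,
\[
 |q(tX)|\lesssim t^2\int_0^\infty e^{-cth}\sigma(h)\dd h+e^{-ct}.
\]
\end{prop}
\begin{proof}
Taking $\nu=0$ in \eqref{eq:exact} gives $q(tX)\ge-G(t)$. By \eqref{eq:k} and Lemma~\ref{lem:moduli},
\[
 G(t)\lesssim\int_0^{h_0}(t^3h+t^2)\,\sigma(h)e^{-th/2}\dd h+e^{-ct}.
\]
Here the term $t^2$ comes from the masses at the ends of arcs, and the last term comes from pairs with $\bar d>h_0$. Since $the^{-th/2}\lesssim e^{-th/4}$, this is the required lower bound for $q(tX)$.

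For the upper bound, \eqref{eq:key} and Lemma~\ref{lem:euler} give
\[q(tX)\le t^2L'(t)/4+O(e^{-ct}).\]
Let $H$ be transverse and put $Z=X\cap H$. For $x\in Z$, let $r_x$ be the distance from $x$ to the nearest other point of $Z$, or $\infty$ if there is none. Let $R_x$ be the radius of the smallest ball about $x$ containing $C(x)$.

A hyperplane which splits $Z\cap C$ separates a chosen point of that set from some other point of it. So such hyperplanes have measure at most $\sum_{x\in Z\cap C}R_x\mathbf 1_{R_x\ge r_x}$. By Lemma~\ref{lem:small}, $\E[R_x\mathbf 1_{R_x\ge r}]\lesssim t^{-1}e^{-ctr}$. Hence by \eqref{eq:russo},
\[
 t^2L'(t)\lesssim t\int\sum_{x\in X\cap H}e^{-ctr_x}\dd\Lambda(H)
 \lesssim t^2\int_0^\infty e^{-ctr}M(r)\dd r,
\]
where
\[M(r):=\int\#\{x\in X\cap H:r_x\le r\}\dd\Lambda(H)\le\ell.\]
For small $r$, two points of $X$ at most $r$ apart lie in a common member of the standard cover $(A_i)$ at scale $2r$, by \eqref{eq:chordarc}. So \eqref{eq:m} gives $M(r)\le2\sum_i\exc(A_i)\le8\sigma(4r)$. The remaining values of $r$ contribute $O(e^{-ct})$.
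\end{proof}

\subsection{The asymptotic formula}
The characterization is now a matter of putting the two estimates together.

\begin{thm}\label{thm:main}
For a network $X\subset\R^n$ with $b_1$ finite, the following are equivalent:
\begin{enumerate}
\item $|tX|-t\ell/2\to\chi(X)$ as $t\to\infty$;
\item $\liminf_{T\to\infty}T^{-1}\int_0^Tq(tX)\dd t\ge0$;
\item $\sigma(h)=o(h)$ as $h\to0$;
\item $X$ is simple and $\omega(h)=o(h)$ as $h\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
The function $q(tX)$ is bounded on bounded intervals by \eqref{eq:key}, so (1) implies (2). By \eqref{eq:average}, (2) implies $T\sigma(1/T)\to0$, which is (3). By Proposition~\ref{prop:converse}, (3) implies (1). Lemmas~\ref{lem:simple} and~\ref{lem:moduli} show that (3) and (4) are equivalent.
\end{proof}

For example, if $\tau$ is H\"older continuous with exponent $\beta>1/2$ then $\omega(h)=O(h^{2\beta})$, so $(*)$ holds. A corner makes $\omega(h)\gtrsim h$, so a finite union of segments satisfies $(*)$ only if its components are straight. In particular, asymptotic inclusion-exclusion fails for two segments joined end to end at an angle.

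The exponent $1/2$ is sharp. Consider the plane arc whose tangent angle is
\[\theta(s)=\tfrac1{10}\sum_{j\ge1}2^{-j/2}\cos(2^js),\qquad0\le s\le2\pi.\]
It is of class $C^{1,1/2}$. Translation by $h=2^{-j}\pi$ reverses the sign of the $j$th term, so Parseval's identity gives $\omega(h)\gtrsim h$ along this sequence, and $(*)$ fails.

\begin{thm}\label{thm:rates}
Let $X\subset\R^n$ be a network with $b_1$ finite.
\begin{enumerate}
\item For $0<\alpha<1$, we have $q(tX)=O(t^{-\alpha})$ if and only if $X$ is simple and $\omega(h)=O(h^{1+\alpha})$.
\item We have $\int_1^\infty|q(tX)|\,t^{-1}\dd t<\infty$ if and only if $X$ is simple and $\int_0^1\omega(h)h^{-2}\dd h<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Either condition on $\omega$, when imposed on $\sigma$ instead, implies $\sigma(h)=o(h)$. For the second this follows from $\sigma(h)/h\le2\int_h^{2h}\sigma(r)r^{-2}\dd r$. So by Lemmas~\ref{lem:simple} and~\ref{lem:moduli} it is enough to prove the equivalences for $\sigma$.

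By \eqref{eq:average},
\[
 \sigma(1/T)\lesssim T^{-2}\Bigl(1+\int_1^T|q(tX)|\dd t\Bigr)\qquad\text{for }T\ge1.
\]
This gives necessity in (1), and integrating over $T\ge1$ gives necessity in (2). Proposition~\ref{prop:converse} gives sufficiency in (1). It also gives
\[
 \int_1^\infty|q(tX)|\frac{\mathrm dt}t\lesssim1+\int_0^\infty\frac{\sigma(h)}{h^2}\dd h,
\]
which proves sufficiency in (2), as $\sigma$ is bounded.
\end{proof}

For a simple closed curve, the condition in (2) says that $\gamma$ belongs to the Sobolev space $H^{3/2}$. By \eqref{eq:chordarc} it also makes $\gamma$ bi-Lipschitz. These two properties together are equivalent to finiteness of the M\"obius energy
\[\iint\bigl(\|x-y\|^{-2}-\bar d(x,y)^{-2}\bigr)\dd\ell(x)\dd\ell(y)\]
and, in the plane, to the curve being Weil--Petersson~\cite{Blatt,Bishop}. So the magnitude function recognizes these classes among all rectifiable simple closed curves.

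\section{The magnitude of an elastic curve}

Averaging over scales loses a logarithm at the rate $1/t$, so Theorem~\ref{thm:rates} just misses the behaviour of the circle. In this section we show that, once the tangent is H\"older continuous, the supremum in \eqref{eq:exact} is of second order. We then calculate $G(t)$.

\subsection{The size of the correction}
We first need a lower bound for $\En_t$. It is obtained by keeping only some of the cells in \eqref{eq:energy}.

\begin{lemma}\label{lem:dual}
Let $X$ be a simple network with continuous tangent. For all large $t$, all signed measures $\nu$ on $X$ and all Lipschitz functions $f$ on $X$,
\[
 \Bigl(\int f\dd\nu\Bigr)^2\lesssim\En_t(\nu)\,Q_t(f),\qquad
 Q_t(f):=\int\bigl(tf^2+t^{-1}f'^2\bigr)\dd s+\sup f^2 .
\]
\end{lemma}
\begin{proof}
Prolong each arc slightly along its end tangents, and replace each isolated point by a short segment centred there. This gives a simple network $\tilde X\supset X$ with continuous tangent, parametrized again by $\gamma$. Choose a small $h_1>0$ such that $\tau$ varies by at most $1/4$ over parameter distance $2h_1$. Choose $\delta>0$ such that points of $\tilde X$ at most $\delta$ apart are at arc-length distance less than $h_1$.

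Call a hyperplane \emph{steep at $a$} if it passes through $\gamma(a)$ and has a unit normal within $1/4$ of $\tau(a)$. The signed distance from such a hyperplane is strictly monotone along the curve within parameter distance $2h_1$ of $a$. For a fixed unit normal $e$, the offset of the hyperplane through $\gamma(a)$ has derivative $\langle e,\tau(a)\rangle$. So, by rotation invariance, the steep hyperplanes have $\Lambda$-measure $c_0\dd a$, counted with multiplicity, where $c_0>0$ depends only on $n$.

Let $0<b-a<1/t$, with $t$ large. By Lemma~\ref{lem:small}, with probability at least $1/3$ the arc $\gamma[a,b]$ lies in a single cell of $\eta$, of diameter at most $\delta$. If we then add a hyperplane steep at $a$ and a hyperplane steep at $b$, one of the resulting cells meets $\tilde X$ exactly in the open arc $\gamma(a,b)$. Such a cell determines $a$, $b$ and the two hyperplanes. So \eqref{eq:energy} and two applications of the Mecke formula give
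\[
 \En_t(\nu)\ge\frac{c_0^2t^2}3\iint_{0<b-a<1/t}\nu\bigl(\gamma(a,b)\bigr)^2\dd a\dd b
 =\frac{c_0^2}6\iint\bigl(1-t\bar d(x,y)\bigr)_+^2\dd\nu(x)\dd\nu(y).
\]

The Fourier transform of $s\mapsto(1-t|s|)_+^2$ at frequency $\xi=t\zeta$ is
\[
 \frac{4(\zeta-\sin\zeta)}{t\zeta^3}\gtrsim\frac1{t+\xi^2/t}.
\]
On a closed component, the lemma follows from Fourier series and the Cauchy--Schwarz inequality. On an arc or a point, first extend $f$ to $\R$ by making it fall linearly to zero over a length $1/t$ on each side. This adds $O(\sup f^2)$ to the integral in $Q_t(f)$, and the same argument applies with Fourier transforms.
\end{proof}

\begin{prop}\label{prop:second}
If $X$ is a network with $\sigma(h)=O(h^{1+\alpha})$, where $0<\alpha<1$, then
\[q(tX)=-G(t)+O(t^{-2\alpha}).\]
\end{prop}
\begin{proof}
By \eqref{eq:osc}, the mean of $\|\tau-\tau_A\|^2$ over an interval $A$ of length $h$ is $O(h^\alpha)$. Comparing the means over successively halved intervals (Campanato's criterion) shows that $\tau$ is H\"older continuous with exponent $\alpha/2$. By Lemma~\ref{lem:dual}, the supremum in \eqref{eq:exact} lies between $0$ and a constant multiple of $Q_t(g-z)$. As $z$ is locally constant and exponentially small, it suffices to show that $Q_t(g)\lesssim t^{-2\alpha}$.

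Let $A=[r,s]$ have length $h\le h_0$, and let $e_A=\tau_A/\|\tau_A\|$ be the direction of its chord. Writing $k=k(\gamma(s),\gamma(r))$, we have
\[
 \partial_sk=-tk+t\bigl(1-\langle\tau(s),e_A\rangle\bigr)e^{-t\|\gamma(s)-\gamma(r)\|}.
\]
Moreover $1-\langle\tau(s),e_A\rangle=\frac12\|\tau(s)-e_A\|^2\le2\|\tau(s)-\tau_A\|^2$. So by \eqref{eq:k},
\[
 tk+|\partial_sk|\lesssim te^{-th/2}\bigl(t\exc(A)+\|\tau(s)-\tau_A\|^2\bigr),
\]
and the same holds when $s$ is the left end of $A$.

The bracket is $O((1+th)h^\alpha)$ uniformly in $s$. For fixed $h$, its integral over $s$ is $O((1+th)h^{1+\alpha})$, by Lemma~\ref{lem:moduli} and the inequality $\int\|\tau(s)-\tau_A\|^2\dd s\le h^{-1}\int_0^h\omega$. Pairs with $\bar d>h_0$ make exponentially small contributions to $g$ and $g'$. Integrating against $\mu$, we find that $\psi:=tg+|g'|$ satisfies
\begin{align*}
 \|\psi\|_\infty&\lesssim t^2\int_0^\infty h^\alpha e^{-th/4}\dd h
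   +t\sup_{h>0}h^\alpha e^{-th/4}+e^{-ct}\lesssim t^{1-\alpha},\\
 \int\psi\dd s&\lesssim t^2\int_0^\infty h^{1+\alpha}e^{-th/4}\dd h
   +t\int_0^\infty h^\alpha e^{-th/4}\dd h+e^{-ct}\lesssim t^{-\alpha}.
\end{align*}
In each line the second term comes from the masses at the ends of arcs. At isolated points $g$ is exponentially small. Hence
\[
 Q_t(g)\lesssim t^{-1}\|\psi\|_\infty\int\psi\dd s+t^{-2}\|\psi\|_\infty^2+e^{-ct}\lesssim t^{-2\alpha}.\qedhere
\]
\end{proof}

\subsection{The bending energy}
When $\tau$ has a weak derivative in $L^2$, the \emph{bending energy} of a simple network is $B:=\int\kappa^2\dd s$, where $\kappa=\|\tau'\|$. For smooth curves, the existence of a term of order $1/t$ given by a local curvature integral is contained in~\cite{GGL}. The following theorem gives the exact hypothesis under which there is such a term.

\begin{thm}\label{thm:elastic}
Let $X\subset\R^n$ be a network with $b_1$ finite. Then $q(tX)=O(t^{-1})$ if and only if $X$ is simple and $\tau$ has a weak derivative in $L^2$. In that case
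\[
 t\,q(tX)\to-\frac18\int\kappa^2\dd s\qquad\text{as }t\to\infty.
\]
\end{thm}
\begin{proof}
Either condition implies that $X$ is simple and $\sigma(h)=O(h^{7/4})$. This follows from Lemma~\ref{lem:moduli}, using Theorem~\ref{thm:rates} for the first condition and $\omega(h)\le Bh^2$ for the second. So in both cases Proposition~\ref{prop:second} gives
\[q(tX)=-G(t)+O(t^{-3/2}).\]
Put $\varepsilon(h):=\int\exc[s,s+h]\dd s$. Discarding the point masses of $\mu$, and using $e^x-1\ge x$ in \eqref{eq:k}, we get
\begin{equation}\label{eq:G}
 G(t)\ge\frac{t^3}2\int_0^{h_0}\varepsilon(h)e^{-th}\dd h .
\end{equation}

Suppose that $q(tX)=O(t^{-1})$. By \eqref{eq:G}, for each large $t$ there is $h\in[1/t,2/t]$ with $\varepsilon(h)\lesssim h^3$. Let $\phi$ be a smooth function of integral $1$ supported in $(0,1)$, and put $\tau^h(s):=\int\phi(r)\tau(s+hr)\dd r$. Then
\[
 (\tau^h)'(s)=-\frac1h\int\phi'(r)\bigl(\tau(s+hr)-\tau_{[s,s+h]}\bigr)\dd r .
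\]
So \eqref{eq:osc} gives $\int\|(\tau^h)'\|^2\dd s\lesssim h^{-3}\varepsilon(h)$, which is bounded along a sequence $h\to0$. Since $\tau^h\to\tau$ locally in $L^2$, the tangent has a weak derivative in $L^2$.

Conversely, suppose that $\tau'\in L^2$. Then $\omega(r)/r^2\to B$ as $r\to0$. By \eqref{eq:osc} and Poincar\'e's inequality, an interval $A$ of length $h$ has
\[\exc(A)\le h^2\int_A\kappa^2\dd s=o(h^2),\]
uniformly in $A$. Now integrate \eqref{eq:osc} over the intervals $A=[s,s+h]$. A pair $(a,a+r)$ lies in $A$ for a set of $s$ of measure $h-r$, unless it is within $h$ of the end of an arc. By the last estimate and \eqref{eq:osc}, those exceptional pairs affect the result by $o(h^3)$. Since $\|\tau_A\|\to1$ uniformly,
\[
 \varepsilon(h)=\frac1{2h}\int_0^h(h-r)\,\omega(r)\dd r+o(h^3)=\frac{Bh^3}{24}+o(h^3).
\]
The right-hand side of \eqref{eq:G} is therefore $B/(8t)+o(1/t)$.

It remains to estimate what was discarded in \eqref{eq:G}. Pairs with $\bar d>h_0$ contribute $O(e^{-ct})$. The point masses contribute at most $t^2\int_0^{h_0}o(h^2)e^{-th/2}\dd h=o(1/t)$. The error in linearizing \eqref{eq:k} is at most $t^2\exc(A)^2e^{-th/2}$, which contributes
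\[
 \lesssim t^4\int_0^{h_0}h^2\varepsilon(h)e^{-th/2}\dd h=O(t^{-2}).
\]
Hence $tG(t)\to B/8$.
\end{proof}

In particular $q(tX)=o(1/t)$ exactly when $X$ is a disjoint union of points and segments. This completes the proof of the Asymptotic Theorem. Finally, the coefficient found for the circle in~\cite{LW} is extremal.

\begin{cor}
If $X\subset\R^n$ is a simple closed curve of finite length $\ell$, then
\[
 \limsup_{t\to\infty}\;t\,\Bigl|\,|tX|-\frac{t\ell}2\Bigr|\ge\frac{\pi^2}{2\ell},
\]
with equality if and only if $X$ is a round circle.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:elastic} the left-hand side is either infinite or equal to $B/8$. In the second case, $\tau$ has mean zero and unit norm, so Wirtinger's inequality gives $B\ge4\pi^2/\ell$. Equality holds exactly when $\tau(s)=a\cos(2\pi s/\ell)+b\sin(2\pi s/\ell)$ for some vectors $a$ and $b$. These must be orthonormal, so $X$ is then a circle.
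\end{proof}

\end{document}
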